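# A criterion for the strong sector condition for Markov processes without negative jumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the stationary Markov processes on an interval, without negative jumps, whose Dirichlet form satisfies the strong sector condition. The condition holds if and only if the rate at which an interval is jumped over, multiplied by the electrical resistance of that interval, is uniformly bounded. The sector constant lies between two powers of this bound. As an application, we determine which ergodic continuous state branching processes with immigration satisfy the condition, for arbitrary branching and immigration mechanisms.

## 1 Introduction

The strong sector condition is the usual way of saying that a stationary Markov process is close enough to a reversible one for the methods of the reversible theory to survive. Let $L$ be the generator and $\nu$ the stationary distribution, and put
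$$\mathcal E(f,g)=-\int Lf\cdot g\,d\nu,\qquad \mathcal E(f)=\mathcal E(f,f).$$
The sector constant ${\rm Sect}(\mathcal E)$ is the least $K\le\infty$ such that
$$|\mathcal E(f,g)|\le K\,\mathcal E(f)^{1/2}\mathcal E(g)^{1/2}\tag{1.1}$$
for all $f,g$ in the domain. The condition asks that it be finite. It gives access to the theory of non-symmetric Dirichlet forms [MR] and to the invariance principle for additive functionals [OS], [V].

Deciding whether (1.1) holds is another matter. For Lévy processes it can be read off from the symbol [BF], and for differential operators there is the theory of form boundedness [MV]. For inhomogeneous jump processes, the general results known to us give only sufficient conditions. They require cycles of bounded length [Ma], or an antisymmetric part of the jump kernel that is small relative to the symmetric part [FU], [SW]. Neither requirement suits a process whose jumps all go upward and which returns continuously.

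The main example of this kind is the continuous state branching process with immigration, or CBI-process [KW]. Handa [H1] studied its sector constant, building on [St]. He obtained upper bounds when the immigration is continuous, the diffusion coefficient $a$ is positive, and the Lévy density of $\nu$ is suitably regular. At the end of his Section 3 he raised the possibility that ${\rm Sect}(\mathcal E)=\infty$ whenever $a=0$. He gave one example of failure and left open the search for general conditions implying it. We address the following problems.

(I) Find a necessary and sufficient condition for (1.1), valid for processes on an interval without negative jumps.

(II) Bound ${\rm Sect}(\mathcal E)$ from both sides in terms of a single characteristic.

(III) Decide, for each ergodic CBI-process, whether ${\rm Sect}(\mathcal E)$ is finite.

For an interval $Q$, let $H(Q)$ be the stationary rate of jumps that pass over $Q$. Let ${\rm Res}(Q)$ be the resistance between the ends of $Q$ for the symmetric part of $\mathcal E$, when only motion inside $Q$ is retained. Theorem 2.2 solves (I) and (II): with $B=\sup_Q H(Q){\rm Res}(Q)$,
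$$c\sqrt B\le{\rm Sect}(\mathcal E)\le C(1+B)^2$$
for absolute constants $c,C>0$. No regularity of the jump measure is assumed. The criterion has the shape of Muckenhoupt's criterion for Hardy's inequality [Mu].

Theorem 4.1 solves (III). The answer consists of a growth condition on each of the two mechanisms and, in the subcritical case, a condition on the tail of $\nu$. In particular, the sector condition holds for many processes with $a=0$ and fails for many with $a>0$.

The main step is to show that the energy, which sees only the endpoints of a jump, controls all the oscillations of a function along the jump. For fractional Sobolev seminorms an oscillation inequality of this type appears in [MVS]. Our proof combines truncation at levels, as in [Mz], with minimization of the energy over uniform tubes, an idea familiar from the taut string method [DK]. The passage from oscillations to Stieltjes integrals follows Young [Y].

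Section 2 describes the forms, states the criterion and proves the lower bound. Section 3 proves the upper bound. Section 4 treats CBI-processes, and Section 5 contains consequences and examples.

## 2 The Dirichlet form and the criterion

Let $E$ be an interval of $\mathbf R$. The generator of a process on $E$ without negative jumps has the form
$$Lf(x)=\alpha(x)f''(x)+\beta(x)f'(x)+\int_0^\infty\big[f(x+y)-f(x)-yf'(x)\mathbf 1_{\{y\le1\}}\big]N(x,dy).$$
The following integration by parts formula removes the drift. For CBI-processes with continuous immigration it is Proposition 3.2 of [H1].

**Lemma 2.1.** *Let $f,g$ be smooth and let $G'=f'g$. If $LG$ and $gLf$ are $\nu$-integrable and $\int LG\,d\nu=0$, then*
$$\mathcal E(f,g)=\int\nu(dx)\Big[\alpha(x)f'(x)g'(x)+\int N(x,dy)\int_x^{x+y}(g(z)-g(x))f'(z)\,dz\Big].$$

*Proof.* The expression in brackets equals $LG-gLf$. ∎

We take this formula as the starting point, assuming that $\alpha\,d\nu$ has a density $A$. The letters $I,Q,U$ denote nondegenerate compact subintervals of $E$, and a jump from $x$ to $y>x$ is identified with $I=[x,y]$. We write $f(I)=f(y)-f(x)$, and ${\rm osc}_If$ for the oscillation of $f$ on $I$.

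Let $A\ge0$ be a function on $E$ and $J$ a measure on the set of intervals $I$, such that
$$\int_QA\,dx+\int|I\cap Q|^2J(dI)<\infty\quad\text{for every }Q.$$
In Lemma 2.1, $J$ is the image of $\nu(dx)N(x,dy)$ under $(x,y)\mapsto[x,x+y]$. For $Q=[u,v]$ put
$$H(Q)=H(u,v)=J(\{I: I\supset Q\}).$$
Let $\mathcal D$ be the space of Lipschitz functions on $E$ whose derivative vanishes outside a compact subinterval. On $\mathcal D$ define
$$\begin{aligned}\mathcal E(f,g)&=\int Af'g'\,dx+\int J(dI)\int_x^y(g(z)-g(x))f'(z)\,dz\\&=\int Af'g'\,dx+\iint_{u<v}H(u,v)g'(u)f'(v)\,du\,dv.\end{aligned}\tag{2.1}$$
The energy and its restriction to $Q$ are
$$\mathcal E(f)=\int Af'^2dx+\frac12\int f(I)^2J(dI),\qquad \mathcal E_Q(f)=\int_QAf'^2dx+\frac12\int_{I\subset Q}f(I)^2J(dI).$$
Set ${\rm Res}(Q)=\sup\{f(Q)^2:\mathcal E_Q(f)\le1\}$. If the intervals $Q_j\subset Q$ have disjoint interiors and cover $Q$ up to a null set, Schwarz's inequality gives the series law ${\rm Res}(Q)\le\sum_j{\rm Res}(Q_j)$.

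Finally, let $B=\sup_QH(Q){\rm Res}(Q)$, where $0\cdot\infty=0$. Thus $B$ is the best constant in
$$H(Q)f(Q)^2\le B\,\mathcal E_Q(f),\qquad Q\subset E,\ f\in\mathcal D.\tag{2.2}$$

**Theorem 2.2.** *There is an absolute constant $C$ such that every form (2.1) satisfies*
$$B\le C\,{\rm Sect}(\mathcal E)^2,\qquad{\rm Sect}(\mathcal E)\le C(1+B)^2.$$
*In particular, the strong sector condition holds if and only if $B<\infty$.*

*Proof of the first inequality.* We may assume $J\ne0$ and $1\le K:={\rm Sect}(\mathcal E)<\infty$. Fix $Q=[u,v]$ with $H:=H(Q)>0$, and $f\in\mathcal D$ with $f(u)=0$, $f(v)=1$. Let $h=(f\vee0)\wedge1$ on $Q$, and extend $h$ by $0$ to the left and by $1$ to the right. Then $\mathcal E_Q(h)\le\mathcal E_Q(f)$.

Two kinds of jumps cross an end of $Q$ without covering $Q$. Let $\mu$ be the image under $[x,y]\mapsto h(y)$ of $J$ restricted to $\{x<u<y<v\}$. Let $\mu'$ be the image under $[x,y]\mapsto h(x)$ of $J$ restricted to $\{u<x<v<y\}$. Since $\mathcal E(h)<\infty$, the function
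$$M(s)=H+\max\{\mu((s,1]),\ \mu'([0,s))\}$$
is finite on $(0,1)$.

For a band $\Delta=(s_1,s_2)\subset(0,1)$ put
$$h_\Delta=\Big(\frac{h-s_1}{s_2-s_1}\vee0\Big)\wedge1,\qquad m_\Delta=(\mu+\mu')(\Delta),\qquad M_\Delta=H+\mu([s_2,1])+\mu'([0,s_1]).$$
We claim that
$$Km_\Delta\le M_\Delta\quad\Longrightarrow\quad M_\Delta\le20K\,\mathcal E_Q(h_\Delta).\tag{2.3}$$
Take $p=\sin2\pi h_\Delta$ and $q=\cos2\pi h_\Delta$, and write $\tau=2\pi h_\Delta(I)$. By (2.1),
$$\mathcal E(p,q)-\mathcal E(q,p)=\int(\tau-\sin\tau)\,dJ,\qquad\mathcal E(p)+\mathcal E(q)=4\pi^2\!\int Ah_\Delta'^2dx+\int(1-\cos\tau)\,dJ.$$
The jumps counted in $M_\Delta$ have $\tau=2\pi$, and those counted in $m_\Delta$ have $0<\tau<2\pi$. Every other jump with $\tau\neq0$ lies in $Q$, and for these we use that $|\tau-\sin\tau|$ and $1-\cos\tau$ are at most $\tau^2/2$. Since (1.1) gives $\mathcal E(p,q)-\mathcal E(q,p)\le K(\mathcal E(p)+\mathcal E(q))$, we obtain
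$$2\pi M_\Delta\le4\pi^2(K+1)\mathcal E_Q(h_\Delta)+2Km_\Delta.$$
This proves (2.3).

The sets $S_j=\{s\in(0,1):M(s)\le2^jH\}$, $j\ge0$, are increasing intervals, possibly empty, that exhaust $(0,1)$. Put $S_{-1}=\emptyset$. The interior of $S_j$ has $(\mu+\mu')$-mass at most $2^{j+1}H$, and $S_j\setminus S_{j-1}$ has at most two components. After removing finitely many points, we can therefore divide $S_j\setminus S_{j-1}$ into at most $8K+2\le10K$ bands with $m_\Delta\le2^{j-2}H/K$. For $s$ in such a band,
$$M_\Delta\ge M(s)-m_\Delta\ge2^{j-2}H.$$
Hence (2.3) applies, and $\mathcal E_Q(h_\Delta)\ge2^jH/(80K)$.

The lengths $|\Delta|$ of all these bands add up to $1$. Along any jump, the increments of the functions $|\Delta|h_\Delta$ have a common sign and add up to the increment of $h$. Thus $\sum|\Delta|^2\mathcal E_Q(h_\Delta)\le\mathcal E_Q(h)$. Schwarz's inequality now yields
$$1\le\mathcal E_Q(h)\sum_\Delta\frac1{\mathcal E_Q(h_\Delta)}\le\frac{1600K^2}{H}\,\mathcal E_Q(f),$$
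which gives $B\le1600K^2$. ∎

## 3 Estimating the sector constant from above

In this section $C$ is an absolute constant, and $\ell,\ell'$ run over the numbers $2^j$, $j\in\mathbf Z$.

An *$\ell$-cap* of $f\in\mathcal D$ is an interval $U=[u,v]$ such that
$$f(u)=f(v)=\max_Uf-\ell,\qquad f>f(u)\ \text{ on }(u,v).$$
Distinct $\ell$-caps have disjoint interiors. Indeed, two overlapping ones are nested, and comparing their maxima shows that they are cut at the same level. There are only finitely many $\ell$-caps, because $f$ has finite total variation.

Let $D_\ell(I)$ be the total number of $\ell$-caps of $f$ and of $-f$ contained in $I$, and put
$$S_f(I)=\sum_\ell\ell^2D_\ell(I).$$
This quantity measures how far $f$ is from being monotone on $I$.

**Lemma 3.1.** *For $f,g\in\mathcal D$ and $I=[x,y]$,*
$$({\rm osc}_If)^2\le3f(I)^2+12S_f(I),\tag{3.1}$$
$$\Big|\int_x^y(g(z)-g(x))f'(z)\,dz\Big|\le C\big(f(I)^2+g(I)^2+S_f(I)+S_g(I)\big).\tag{3.2}$$

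*Proof.* Write $o={\rm osc}_If=|f(I)|+t+t'$, where $t=\max_If-\max\{f(x),f(y)\}$ and $t'$ is the same quantity for $-f$. If $t>0$, then $I$ contains an $\ell$-cap of $f$ with $t/2<\ell\le t$. The same holds for $t'$ and $-f$. Hence $t^2+t'^2\le4S_f(I)$, and (3.1) follows.

Let $N_\ell(f)$ be the largest number of subintervals of $I$, with disjoint interiors, on each of which $f$ has oscillation at least $\ell$. We show that
$$\sum_\ell\ell^2N_\ell(f)\le16\big(o^2+S_f(I)\big).\tag{3.3}$$
On each such subinterval $f$ crosses a strip $[s,s+\ell/2]$ with $s\in(\ell/2)\mathbf Z$. At most $2o/\ell$ strips can occur.

Fix a strip. To each subinterval crossing it, assign a component of $I\cap\{f>s\}$ that contains a point of the subinterval where $f\ge s+\ell/2$. A component is assigned to at most two subintervals, since each subinterval also contains a point where $f=s$. At most two components contain an end of $I$. On any other assigned component, $\max f-s\in[\ell',2\ell')$ for some $\ell'\ge\ell/2$, so the component contains the interior of an $\ell'$-cap with the same maximum. A given $\ell'$-cap arises in this way for at most $2\ell'/\ell$ values of $s$. Therefore
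$$N_\ell(f)\le\frac{8o}{\ell}+4\sum_{\ell'\ge\ell/2}\frac{\ell'}{\ell}D_{\ell'}(I).$$
Since $N_\ell(f)=0$ for $\ell>o$, summation gives (3.3).

To prove (3.2), we may assume that $f$ is not constant on $I$. Put $N_\ell=N_\ell(f)+N_\ell(g)$, and let $\ell_0$ be the least power of $2$ exceeding both oscillations on $I$. Start from the partition $\mathcal P_{\ell_0}=\{I\}$. Obtain $\mathcal P_\ell$ from $\mathcal P_{2\ell}$ by cutting each interval, from left to right, whenever the oscillation of $f$ or $g$ since the last cut reaches $\ell$. Both oscillations are then at most $\ell$ on each interval of $\mathcal P_\ell$, and $\#\mathcal P_\ell\le1+\sum_{\ell'\ge\ell}N_{\ell'}$.

The Riemann sums
$$\Sigma_\ell=\sum_{[s,t]\in\mathcal P_\ell}(g(s)-g(x))(f(t)-f(s))$$
vanish at $\ell=\ell_0$ and converge to the integral in (3.2) as $\ell\to0$. They satisfy $|\Sigma_\ell-\Sigma_{2\ell}|\le2\ell^2\#\mathcal P_\ell$. The integral is therefore at most $C(\ell_0^2+\sum_\ell\ell^2N_\ell)$ in modulus, and (3.3) and (3.1) finish the proof. ∎

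The next proposition is the heart of the argument. If $f$ has caps of depth $\ell$, its energy can be lowered by a modification of size comparable to $\ell$. These savings, summed over $\ell$, cannot exceed $\mathcal E(f)$.

**Proposition 3.2.** *If $B<\infty$, then for every $f\in\mathcal D$*
$$\int\big[S_f(I)+({\rm osc}_If)^2\big]J(dI)\le C(1+B)^2\mathcal E(f).$$

*Proof.* If $B=0$ then $J=0$, so assume $B>0$. Write $o_I={\rm osc}_If$, and
$$\mathcal S=\int S_f(I)\,J(dI),\qquad\mathcal O=\int o_I^2\,J(dI).$$
Note that $\mathcal O<\infty$ because $f\in\mathcal D$. Define
$$e(t)=\inf\{\mathcal E(h):h\in\mathcal D,\ \|h-f\|_\infty\le t\}.$$
This function is nonincreasing, with values in $[0,\mathcal E(f)]$.

Fix $0<\eta\le1/4$ and $\ell$. Let $U_1,U_2,\dots$ be the $\ell$-caps of $f$, and let $M_k=\max_{U_k}f$. Given $h\in\mathcal D$ with $\|h-f\|_\infty\le\eta\ell$, put
$$g=(h-M_k+\ell/2)^+\ \text{ on }U_k,\qquad g=0\ \text{ elsewhere}.$$
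Then $g$ vanishes at the ends of each $U_k$. So $g\in\mathcal D$, and $0\le g\le\ell$. Since $\|h-\eta g-f\|_\infty\le2\eta\ell$,
$$\begin{aligned}\mathcal E(h)-e(2\eta\ell)&\ge\mathcal E(h)-\mathcal E(h-\eta g)\\&=\int A(2\eta h'g'-\eta^2g'^2)\,dx+\frac12\int\big(2\eta h(I)g(I)-\eta^2g(I)^2\big)J(dI).\end{aligned}\tag{3.4}$$

On $U_k$ we have $h'g'=g'^2$ almost everywhere, and $h(I)g(I)\ge g(I)^2$ for $I\subset U_k$. These terms contribute at least $\eta\,\mathcal E_{U_k}(g)$ to (3.4). At a maximum point of $f$ in $U_k$ we have $g\ge\ell/4$. Applying (2.2) between the left end of $U_k$ and this point gives
$$\mathcal E_{U_k}(g)\ge\frac{\ell^2}{16B}H(U_k).$$

Now suppose that $g(I)\neq0$ and that $I$ is contained in no $U_k$. Some end of $I$ lies in a cap $U_k$ and has $g>0$, so that $f>M_k-3\ell/4$ there. Also $I$ contains an end of $U_k$, where $f=M_k-\ell$. Hence $o_I\ge\ell/4$. As $|h(I)|\le|f(I)|+2\eta\ell$, the contribution of $I$ to (3.4) is at least $-\eta(\ell|f(I)|+3\eta\ell^2)$.

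Taking the infimum over $h$, we arrive at
$$\frac{\ell^2}{16B}\sum_kH(U_k)\le\frac{e(\eta\ell)-e(2\eta\ell)}{\eta}+\int_{o_I\ge\ell/4}\big(\ell|f(I)|+3\eta\ell^2\big)J(dI).$$
On summing over $\ell$, the first term on the right telescopes. The sum of the right sides is at most
$$\frac{\mathcal E(f)}\eta+\int\big(8|f(I)|o_I+64\eta\,o_I^2\big)J(dI)\le\frac9\eta\mathcal E(f)+68\eta\,\mathcal O.$$
The same estimate holds for $-f$. By the definition of $H$, $\mathcal S$ is the sum of $\ell^2H(U)$ over all $\ell$ and all $\ell$-caps $U$ of $\pm f$. Hence
$$\mathcal S\le32B\big(9\eta^{-1}\mathcal E(f)+68\eta\,\mathcal O\big).$$
On the other hand, $\mathcal O\le6\mathcal E(f)+12\mathcal S$ by (3.1). Taking $\eta$ to be a small absolute multiple of $1/(1+B)$ allows the term in $\mathcal O$ to be absorbed. ∎

*End of the proof of Theorem 2.2.* Integrating (3.2) against $J$ and using Proposition 3.2, we get
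$$|\mathcal E(f,g)|\le C(1+B)^2(\mathcal E(f)+\mathcal E(g)).$$
Replace $(f,g)$ by $(tf,g/t)$ and optimize over $t>0$. ∎

## 4 The sector condition for CBI-processes

The generator of a CBI-process on $E=[0,\infty)$ is
$$\begin{aligned}Lf(x)={}&axf''(x)-bxf'(x)+x\int[f(x+y)-f(x)-yf'(x)]\,n_1(dy)\\&+\delta f'(x)+\int[f(x+y)-f(x)]\,n_2(dy).\end{aligned}$$
As in [H1], $a,b,\delta\ge0$, and $n_1,n_2$ are measures on $(0,\infty)$ with
$$\int\min\{y,y^2\}\,n_1(dy)+\int\log(1+y)\,n_2(dy)<\infty.$$
Write $\bar n_i(y)=n_i([y,\infty))$. The branching mechanism is $-\lambda\phi(\lambda)$ and the immigration mechanism is $F(\lambda)$, where
$$\phi(\lambda)=b+a\lambda+\int(1-e^{-\lambda y})\bar n_1(y)\,dy,\qquad F(\lambda)=\delta\lambda+\lambda\int e^{-\lambda y}\bar n_2(y)\,dy.$$
We assume that neither vanishes identically and that the process is ergodic. This means that
$$\Phi(\lambda)=\int_0^\lambda\frac{F(s)}{s\phi(s)}\,ds<\infty,$$
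and then the stationary distribution $\nu$ has Laplace transform $e^{-\Phi}$; see [H1, Section 2]. We exclude the trivial case $a=0$, $n_1=n_2=0$, in which $\nu$ is a point mass.

**Theorem 4.1.** *The CBI-process satisfies the strong sector condition if and only if the following three conditions hold.*

(a) $\displaystyle\inf_{\lambda>b}\frac{\lambda\phi'(\lambda)}{\phi(\lambda)}>0$.

(b) $\displaystyle\inf_{\lambda>0}\Big(\frac{\lambda F'(\lambda)}{F(\lambda)}+\frac{F(\lambda)}{\phi(\lambda)}\Big)>0$.

(c) *If $b>0$, there is $T>0$ such that $\nu([x+T,\infty))\le\frac12\nu([x,\infty))$ for all $x\ge0$.*

When $b>0$, condition (a) concerns only the limit $\lambda\to\infty$. From now on $c,C,\varepsilon$ denote positive constants that may depend on the process.

### 4.1 Preliminaries

Let $W$ be the potential measure of the subordinator with Laplace exponent $\phi$, which is killed at rate $b$. Its distribution function $W(t)$ is the scale function of the spectrally negative Lévy process with exponent $\lambda\phi(\lambda)$. We use three standard facts: $W$ is subadditive, $W(t)\asymp1/\phi(1/t)$, and $\log W$ is concave on $(0,\infty)$. See [Be, Chapters III and VII] and [KKR, Section 2]. The last fact expresses that $W'(t)/W(t)$ is the excursion measure of the excursions higher than $t$.

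If $\phi(\infty)=\infty$, then $W(0)=0$, and we write $w$ for the left derivative of $W$. It is strictly positive, since $w/W$ is nonincreasing and the measure $W$ has unbounded support.

Put $\rho(dx)=x\nu(dx)$. Comparing Laplace transforms, as in [KRM], gives
$$\rho=k*\nu=W*\pi,\qquad k=\delta W+W*\bar n_2,\qquad\pi=\delta\nu+\bar n_2*\nu,\tag{4.1}$$
and $k$ has Laplace transform $\Phi'$. If $\phi(\infty)=\infty$, in particular if $a>0$, then $k$ and $\rho$ have densities, which we denote by the same letters. In that case $\nu$ is infinitely divisible with Lévy density $k(t)/t$ and no translation term.

The linear span $\mathcal F_0$ of the functions $f_\lambda(x)=e^{-\lambda x}$, $\lambda\ge0$, is a core for $L$ [KW]. Lemma 2.1 applies on $\mathcal F_0$ and gives (2.1) with $A=a\rho$ and $H=H_1+H_2$, where
$$H_1(u,v)=\int_{[0,u]}\bar n_1(v-x)\,\rho(dx),\qquad H_2(u,v)=\int_{[0,u]}\bar n_2(v-x)\,\nu(dx).$$

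The sector constants on $\mathcal F_0$ and on $\mathcal D$ agree. Indeed, $f\in\mathcal F_0$ is the limit of $f(\cdot\wedge n)\in\mathcal D$. Conversely, polynomial approximation in $e^{-x}$ shows that each $f\in\mathcal D$ admits $g_n\in\mathcal F_0$ with $g_n'\to f'$ almost everywhere and $|g_n'|\le Ce^{-x}$. In both cases dominated convergence applies in the second line of (2.1), because $\mathcal E(f_\lambda)<\infty$. Thus Theorem 2.2 is available.

We also put
$$\sigma_1(t)=a+\int_{(0,t]}y^2n_1(dy),\qquad\sigma_2(t)=\int_{(0,t]}y^2n_2(dy).$$
From $\phi'(\lambda)=a+\lambda^{-2}\int[1-e^{-\lambda y}(1+\lambda y)]\,n_1(dy)$ we have
$$\phi'(1/t)\asymp a+\int\min\{y,t\}^2\,n_1(dy).\tag{4.2}$$

### 4.2 Necessity

**Lemma 4.2.** *Let $b>0$. Condition (c) holds if there is a function $\epsilon(T)$, tending to $0$ as $T\to\infty$, such that*
$$T\,H(u,u+T)\le\epsilon(T)\,\rho([u,u+T]),\qquad u\ge T\ge1.\tag{4.3}$$

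*Proof.* The identity
$$\begin{aligned}b\int\chi\,d\rho={}&\int\rho(dx)\Big[a\chi'(x)+\int(\chi(x+y)-\chi(x))\bar n_1(y)\,dy\Big]\\&+\int\nu(dx)\Big[\delta\chi(x)+\int\chi(x+y)\bar n_2(y)\,dy\Big]\end{aligned}$$
holds for $\chi=f_\lambda$ by (4.1). It extends to compactly supported $C^1$ functions by approximating $e^x\chi'(x)$ uniformly by polynomials in $e^{-x}$.

Let $j\ge3$ and $X_j=[(j-2)T,(j+2)T]$. Choose $\chi$ with
$$\mathbf 1_{[jT,(j+1)T]}\le\chi\le\mathbf 1_{[(j-1)T,(j+2)T]},\qquad|\chi'|\le2/T.$$
Points $x$ to the right of $X_j$ contribute nothing to the right side of the identity. Points to its left contribute at most $3T\,H((j-2)T,(j-1)T)\le3\epsilon(T)\rho(X_j)$. Since $\nu\le\rho/T$ on $X_j$, the points of $X_j$ contribute at most
$$\rho(X_j)\Big[\frac{2a}T+\int\min\Big\{1,\frac{2y}T\Big\}\bar n_1(y)\,dy+\frac1T\Big(\delta+\int_0^{4T}\bar n_2(y)\,dy\Big)\Big].$$
The bracket tends to $0$ as $T\to\infty$. The densities $d\rho/d\nu=x$ at different points of $X_j$ are comparable. So for large $T$,
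$$\nu([jT,(j+1)T])\le\tfrac1{10}\nu(X_j)\quad\text{for all }j\ge3.$$
Summing over $j\ge i$ gives $\nu([iT,\infty))\le\frac12\nu([(i-2)T,\infty))$ for $i\ge3$. This is (c), with $4T$ in place of $T$. ∎

*Proof of necessity in Theorem 4.1.* Let $K={\rm Sect}(\mathcal E)<\infty$, so that $B<\infty$. Taking $f(x)=x$ on $Q=[u,u+r]$ in (2.2) gives
$$r^2H(Q)\le B\big[\sigma_1(r)\rho(Q)+\sigma_2(r)\nu(Q)\big].\tag{4.4}$$

*Condition (c).* As $r\to\infty$, both $\sigma_1(r)/r$ and $\sigma_2(r)/r^2$ tend to $0$. So (4.4) implies (4.3), and Lemma 4.2 applies.

*Condition (a).* Integrate (4.4) against $e^{-su}du$ and divide by $\int e^{-sx}\rho(dx)=\Phi'(s)e^{-\Phi(s)}$. This gives
$$\int_0^\infty e^{-st}\Big(\bar n_1+\frac{\bar n_2}{\Phi'(s)}\Big)(t+r)\,dt\le\frac{Be^{sr}}r\Big(\sigma_1(r)+\frac{\sigma_2(r)}{\Phi'(s)}\Big).\tag{4.5}$$
By (4.2), $\sigma_1(r)\le C\phi'(1/r)$ and
$$\phi(1/r)\le b+\int_r^\infty\bar n_1(y)\,dy+\frac Cr\phi'(1/r).$$
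It is therefore enough to prove that $b+\int_r^\infty\bar n_1\le C\sigma_1(r)/r$, for all $r$ if $b=0$ and for small $r$ if $b>0$.

If $b=0$, then $\Phi'(s)\to\infty$ as $s\to0$, and (4.5) gives this inequality. Let $b>0$. If $n_1=n_2=0$, then $a>0$ and there is nothing to prove. Otherwise take $s=1$. For small $r$ the left side of (4.5) is at least $c(1+\int_r^1\bar n_1)$, while $\sigma_2(r)/r\to0$ as $r\to0$. The inequality follows again.

*Condition (b).* Write $\psi(\lambda)=\lambda\phi(\lambda)$. Since $-Lf_\lambda(x)=(F(\lambda)-\psi(\lambda)x)f_\lambda(x)$, we have
$$\mathcal E(f_\lambda,f_\mu)=\Big(F(\lambda)-F(\lambda+\mu)\frac{\psi(\lambda)}{\psi(\lambda+\mu)}\Big)e^{-\Phi(\lambda+\mu)}.$$
Suppose that the expression in (b) tends to $0$ along a sequence $\lambda_n$. Both $F$ and $\Phi$ are concave, and $\lambda\Phi'=F/\phi$. Hence $F(t\lambda_n)/F(\lambda_n)\to1$ and $\Phi(t\lambda_n)-\Phi(\lambda_n)\to0$ for each $t\ge1$.

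Fix an integer $m$ and $\theta>1$, and put $\mu_i=\theta^i\lambda_n$ for $1\le i\le3m$. As $n\to\infty$,
$$\frac{e^{\Phi(\lambda_n)}}{F(\lambda_n)}\,\mathcal E(f_{\mu_i},f_{\mu_j})=1-\frac{\psi(\mu_i)}{\psi(\mu_i+\mu_j)}+o(1).$$
The last quotient lies between $\mu_i/(\mu_i+\mu_j)$ and its square, because $\phi(\lambda)$ is nondecreasing and $\phi(\lambda)/\lambda$ is nonincreasing. Let $n\to\infty$ and then $\theta\to\infty$, along subsequences. We obtain a matrix $Z$ that satisfies (1.1) with constant $K$, and
$$Z_{ij}=1\ (i<j),\qquad Z_{ij}=0\ (i>j),\qquad\tfrac12\le Z_{ii}\le\tfrac34.$$
Let $\xi$ and $\zeta$ take the values $(1,-1,0)$ and $(0,1,-1)$ on three consecutive blocks of length $m$. Then $\xi^TZ\xi\le m/2$ and $\zeta^TZ\zeta\le m/2$, while $\xi^TZ\zeta\ge m^2/2-m/4$. Thus $K\ge m-1/2$ for every $m$, a contradiction. ∎

### 4.3 Sufficiency

Assume (a). Put $r_0=\infty$ if $b=0$ and $r_0=1$ if $b>0$. By (a) and continuity,
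$$\lambda\phi'(\lambda)\ge\varepsilon\phi(\lambda)\quad\text{for }\lambda\ge1/(5r_0).\tag{4.6}$$
In particular $\phi(\infty)=\infty$. For a function $\gamma\ge0$ on $Q$, define
$$\mathcal E_Q[\gamma](f)=a\int_Q\gamma f'^2dx+\frac12\iint_{x,\,x+y\in Q}(f(x+y)-f(x))^2\gamma(x)\,dx\,n_1(dy).$$
This is linear and monotone in $\gamma$, and $\mathcal E_Q\ge\mathcal E_Q[\rho]$.

**Lemma 4.3.** *Under (a), the following hold.*

(i) *For $0<t\le5r_0$,*
$$w(t)\asymp W(t)/t,\qquad k(t)\ge cW(t)F(1/t),\qquad\sigma_1(t)\ge ct/W(t).$$

(ii) *If $|Q|\le5r_0$, then $f(Q)^2\le CW(|Q|)\,\mathcal E_Q[1](f)$.*

(iii) *Let $H_w(u,v)=\int_0^uw(x)\bar n_1(v-x)\,dx$. For all $0\le u<z\le v$,*
$$H_w(u,v)W(v-u)\le w(v),\qquad W(v)\bar n_2(v)\le k(v),\qquad H(u,v)W(z-u)\le2\rho(z).$$

*Proof.* (i) By log-concavity, for any $\theta>1$,
$$\frac1{\theta t}\log\frac{W(\theta t)}{W(t)}\le\frac{w(t)}{W(t)}\le\frac2t\log\frac{W(t)}{W(t/2)}.$$
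The right side is at most $C/t$ by subadditivity. By (4.6), we can choose $\theta$ so that $W(\theta t)\ge2W(t)$ whenever $\theta t\le5r_0$. If $b>0$, the remaining values of $t$ lie in a compact subset of $(0,\infty)$, on which $w$ is bounded below. This proves the first estimate.

Together with subadditivity, it gives $\inf_{(0,t]}w\ge cW(t)/t$. Since $\bar n_2$ is nonincreasing, $\delta+\int_0^t\bar n_2\ge ctF(1/t)$. The second estimate follows.

For the third, note that $t\bar n_1(t)\le C\phi(1/t)$. For $\theta\ge1$, (4.6) and (4.2) give
$$\varepsilon\phi(1/t)\le\frac\theta t\phi'(\theta/t)\le C\Big(\frac{\theta\sigma_1(t)}t+\frac{t\bar n_1(t)}\theta\Big).$$
Take $\theta$ large and absorb the last term.

(ii) Let $Q=[u,v]$ and $r=v-u$. Introduce the commuting averaging operators
$$P_tf(x)=\frac1{\sigma_1(t)}\Big[af(x)+\int_{(0,t]}y\,n_1(dy)\int_0^yf(x+z)\,dz\Big].$$
Thus $P_tf(x)$ is an average of $f$ over $[x,x+t]$. By Schwarz's inequality,
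$$\int_u^{v-t}(P_tf)'(x)^2\,dx\le\frac{2\,\mathcal E_Q[1](f)}{\sigma_1(t)}.$$
Let $t\le r/4$. By (i), the oscillation of $P_tf$ on a subinterval of $[u,v-t]$ of length at most $2t$ is at most $C(W(t)\mathcal E_Q[1](f))^{1/2}$. Comparing both $P_tf$ and $P_{t/2}f$ with $P_tP_{t/2}f$, we get
$$|P_tf(x)-P_{t/2}f(x)|\le C\big(W(t)\,\mathcal E_Q[1](f)\big)^{1/2},\qquad u\le x\le u+r/2.$$
Sum this over $t=2^{-j}r$, $j\ge2$. The terms $W(t)^{1/2}$ decrease geometrically by (4.6). With the oscillation bound for $P_{r/4}f$, this proves the asserted estimate for $f(u+r/2)-f(u)$. The form $\mathcal E_Q[1]$ is invariant under reflection of $Q$, so the other half of $Q$ is treated in the same way.

(iii) By the compensation formula, the subordinator first passes $u$ by a jump to $t>u$ with density $H_w(u,t)$. By the strong Markov property, for almost every $z\in(u,v)$,
$$w(z)\ge\int_u^zH_w(u,t)w(z-t)\,dt\ge H_w(u,v)W(z-u).$$
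Letting $z\uparrow v$ gives the first inequality. The second holds because $\bar n_2$ is nonincreasing. For the third, integrate translates of the first against $\pi$ to bound $H_1$, and translates of the second against $\nu$ to bound $H_2$. ∎

*Proof of sufficiency in Theorem 4.1.* Assume (a), (b) and (c). We verify (2.2) for $Q=[u,v]$, with $r=v-u$.

*Step 1: branching jumps, for $r\le r_0$.* We have $w\ge cw(v)$ on $(u,v]$. For points $z\ge v/2$ this follows from log-concavity and subadditivity of $W$. If $Q$ contains a point $z<v/2$, then $v\le2r_0$ and Lemma 4.3 (i) applies. By parts (ii) and (iii) of that lemma,
$$H_w(u,v)f(Q)^2\le Cw(v)\,\mathcal E_Q[1](f)\le C\mathcal E_Q[w](f).$$
Integrating translates of this inequality against $\pi$ gives $H_1(Q)f(Q)^2\le C\mathcal E_Q[\rho](f)$.

*Step 2: immigration jumps, for $r\le r_0$.* If $x\le u-r$, then $k(\cdot-x)\ge W(r)\bar n_2(v-x)$ on $Q$. Hence
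$$\bar n_2(v-x)f(Q)^2\le C\mathcal E_Q[k(\cdot-x)](f).$$
Integration against $\nu$ disposes of the part of $H_2(Q)$ coming from these $x$. The remaining part is at most $\bar n_2(r)\nu((u-r,u])$, and $\bar n_2(r)\le CF(1/r)$.

Write $\nu=\nu_1*\nu_2$, where $\nu_1$ has no translation term and has Lévy density $k_1(t)/t$, with
$$k_1=\min\{k,1\}\mathbf 1_{(0,r]}.$$
By translation and integration against $\nu_2$, it suffices to prove, uniformly in $u\ge0$, that
$$F(1/r)\,\nu_1((u-r,u])\,f(Q)^2\le C\mathcal E_Q[k*\nu_1](f).\tag{4.7}$$

Suppose first that $u\ge4r$. We have $x\nu_1(dx)=(k_1*\nu_1)(x)\,dx\le\nu_1([x-r,x])\,dx$. Hence $\nu_1((u-r,u])\le\frac13\nu_1((u-2r,u])$, that is,
$$\nu_1((u-r,u])\le\tfrac12\nu_1((u-2r,u-r]).$$
Since $k\ge cW(r)F(1/r)$ on $[r,3r]$, it follows that $k*\nu_1\ge cW(r)F(1/r)\nu_1((u-r,u])$ on $Q$. Lemma 4.3 (ii) gives (4.7).

Now let $u<4r$, and put $G(t)=\exp(-\int_t^\infty k_1(s)\,ds/s)$. This is the probability that the Poisson process of jumps making up $\nu_1$ has no point above $t$. The points below $t/2$ have a sum with mean at most $t/2$. By Markov's inequality,
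$$\tfrac14G(t)\le\tfrac12G(t/2)\le\nu_1([0,t])\le G(t).$$
We may assume $G(u)>0$. Let $z_j=2^{-j}v$, for those $j\ge0$ with $z_j>u$. On $Q\cap[z_j/2,z_j]$, Lemma 4.3 (i) gives
$$k*\nu_1\ge cG(z_j)W(z_j)F(1/z_j).$$
Lemma 4.3 (ii) and the series law then give
$$f(Q)^2\le C\,\mathcal E_Q[k*\nu_1](f)\sum_j\frac1{G(z_j)F(1/z_j)}.$$
As $F(1/r)\le5F(1/v)$, it remains to bound $\sum_j\xi_j$, where
$$\xi_j=\frac{G(u)F(1/v)}{G(z_j)F(1/z_j)}\le1.$$
For $i<j$, monotonicity of $G$ and $F$ gives
$$\xi_i\xi_j\le\frac{G(z_j)F(1/z_i)}{G(z_i)F(1/z_j)}=\exp\Big(-\int_{z_j}^{z_i}\Big[k_1(s)+\frac{F'(1/s)}{sF(1/s)}\Big]\frac{ds}s\Big).$$
For $s\le r$ we have $k_1(s)\ge c\min\{1,F(1/s)/\phi(1/s)\}$, so by (b) the bracket is at least $c$. Since $z_i\le5r$, we get $\xi_i\xi_j\le Ce^{-\varepsilon(j-i)}$. In any finite set of indices, let $i$ maximize $\xi_i$. Then $\xi_j^2\le Ce^{-\varepsilon|j-i|}$, so $\sum_j\xi_j\le C$. This proves (4.7).

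Steps 1 and 2 prove (2.2) for $r\le r_0$, which completes the proof when $b=0$.

*Step 3: long intervals, for $b>0$.* Put $\bar\rho(x)=\rho([x,\infty))$. By (c), $\bar\rho(x)\asymp(1+x)\nu([x,\infty))$, and therefore
$$\bar\rho(x+t)\le Ce^{-\varepsilon t}\bar\rho(x),\qquad x,t\ge0.\tag{4.8}$$
The probability measure $bW$ is the law of the position $Y$ of the subordinator when it is killed. The strong Markov property gives $P(Y>t+1)\ge P(Y>t)P(Y>1)$ for all real $t$. Hence (4.1) implies
$$\bar\rho(x-1)\le C\bar\rho(x).\tag{4.9}$$

We claim that
$$\rho(z)\ge c\bar\rho(z),\qquad z\ge1.\tag{4.10}$$
Fix $T$ such that $\bar\rho(z+T)\le\frac12\bar\rho(z)$ for all $z\ge0$. Since $W$ is bounded and log-concave, $w(t+s)\le Cw(t)$ for $t\ge1/2$ and $s\ge0$. For $t\ge1$ and $0\le s\le T$, splitting the convolution that defines $k$ gives
$$k(t+s)\le k(t)+Cw(t)\Big(\delta+\int_0^T\bar n_2\Big),\qquad k(t)\ge cw(t)\Big(\delta+\int_0^{1/2}\bar n_2\Big).$$
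Thus $k(t+s)\le Ck(t)$. Using $\rho=k*\nu$ and (4.9), we obtain for $z>1$
$$\tfrac12\bar\rho(z)\le\rho([z,z+T])\le C\rho(z)+C\nu([z-1,\infty))\le C\rho(z)+\frac{C\bar\rho(z)}{z-1}.$$
This proves (4.10) for large $z$. On bounded subsets of $[1,\infty)$, $\rho$ is bounded below. Indeed, $\nu([0,1/2])>0$, and $k$ is bounded below on compact subsets of $(0,\infty)$. The claim follows.

Now let $r>1$. Steps 1 and 2 give
$$H(Q){\rm Res}([u,u+1])\le H(u,u+1){\rm Res}([u,u+1])\le C.$$
Divide $[u+1,v]$ into intervals of length at most $1$ with right ends $v,v-1,\dots$. By (4.10), Lemma 4.3 (ii), the series law and (4.8),
$$\mathrm{Res}([u+1,v])\le C\sum_j\frac1{\bar\rho(v-j)}\le\frac C{\bar\rho(v)}.$$
Finally, integrating the last inequality of Lemma 4.3 (iii) over $z\in[v-1/2,v]$ gives $H(Q)\le C\bar\rho(v-1)\le C\bar\rho(v)$. Hence $H(Q){\rm Res}(Q)\le C$. ∎

## 5 Consequences and examples

### 5.1 General forms

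The constant $B$ involves only the nonnegative data $A$ and $J$. So Theorem 2.2 shows that the sector condition is preserved when $A$ and $J$ are multiplied by densities bounded away from $0$ and $\infty$. Since ${\rm Res}(Q)\le\int_QA^{-1}dx$, it also gives the simple sufficient condition
$$\sup_{u<v}H(u,v)\int_u^v\frac{dx}{A(x)}<\infty.$$
The proof yields a second characterization.

**Corollary 5.1.** *A form (2.1) satisfies the strong sector condition if and only if, for some $K<\infty$,*
$$\int({\rm osc}_If)^2J(dI)\le K\mathcal E(f),\qquad f\in\mathcal D.$$

*Proof.* Necessity follows from Theorem 2.2 and Proposition 3.2. Conversely, take $K\ge1$ and apply the inequality to $q=\cos2\pi h_\Delta$, in the notation of Section 2. This gives
$$4M_\Delta\le K\big(4\pi^2\mathcal E_Q(h_\Delta)+2m_\Delta\big),$$
and hence (2.3). That was the only place where the sector condition was used in bounding $B$. So $B<\infty$, and Theorem 2.2 applies. ∎

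### 5.2 CBI-processes

Condition (c) is stated in terms of $\nu$. For the usual jump measures it can be checked directly.

**Corollary 5.2.** *Let $b>0$.*

(i) *If the strong sector condition holds, then $\int_{[1,\infty)}e^{\varepsilon y}(n_1+n_2)(dy)<\infty$ for some $\varepsilon>0$.*

(ii) *Suppose that, for some $T$, $\bar n_i(y+T)\le\frac12\bar n_i(y)$ for all $y\ge1$ and $i=1,2$. Then the strong sector condition is equivalent to (a) and (b). If the immigration is continuous, it is equivalent to (a) alone.*

*Proof.* (i) For $v\ge2$, Step 3 above gives
$$\rho([0,1])\bar n_1(v)+\nu([0,1])\bar n_2(v)\le H(1,v)\le C\bar\rho(v),$$
and the right side decays exponentially.

(ii) Assume (a). The hypothesis and Lemma 4.3 (iii) give, for $t\ge1$,
$$H(u,u+t)\le Ce^{-\varepsilon t}H(u,u+1)\le Ce^{-\varepsilon t}\rho([u,u+1]).$$
So Lemma 4.2 yields (c). If $n_2=0$, then $\lambda F'/F=1$ and (b) is automatic. ∎

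*Example 5.1.* The sector condition holds for the ergodic stable processes with $\phi(\lambda)=\lambda^\alpha$ and $F(\lambda)=\lambda^\beta$, where $0<\alpha<\beta\le1$. It also holds for $\phi(\lambda)=(\lambda+\kappa)^\alpha$ and $F(\lambda)=\delta\lambda$, where $0<\alpha<1$ and $\kappa>0$. In this case $\bar n_1(y)$ is a multiple of $e^{-\kappa y}y^{-1-\alpha}$, and Corollary 5.2 (ii) applies. These families include the processes of [H1, Example 2.1]. All of them have $a=0$, so the question raised in [H1, Section 3] has a negative answer.

*Example 5.2.* Each of the three conditions accounts for a different kind of failure.

(i) If $a=0$ and $\int y\,n_1(dy)<\infty$, then $\phi$ is bounded and (a) fails. This covers Example 3.1 of [H1] and all ergodic Ornstein–Uhlenbeck processes driven by subordinators with jumps.

(ii) If the immigration is compound Poisson, then $F$ is bounded, and (a) and (b) cannot both hold. The sector condition fails even when $a>0$ and all jumps are bounded.

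(iii) The ergodic $\alpha$-CIR models of [H2], with $0<\alpha<1$, have $b>0$ and jump measures with power tails. They have a spectral gap [H2], but by Corollary 5.2 (i) they do not satisfy the sector condition.

*Example 5.3.* Let $a,b,\delta>0$, and let $n_1,n_2$ have bounded support. Then $\lambda\phi'/\phi\to1$ at infinity, and $\lambda F'/F\to1$ at both $0$ and infinity. By Corollary 5.2 (ii) the sector condition holds, however large or singular the jump measures may be.

We do not know whether the exponents in Theorem 2.2 are optimal.

## References

[Be] J. Bertoin, *Lévy Processes*, Cambridge University Press, 1996.

[BF] C. Berg and G. Forst, Non-symmetric translation invariant Dirichlet forms, *Invent. Math.* 21 (1973), 199–212.

[DK] P. L. Davies and A. Kovac, Local extremes, runs, strings and multiresolution, *Ann. Statist.* 29 (2001), 1–65.

[FU] M. Fukushima and T. Uemura, Jump-type Hunt processes generated by lower bounded semi-Dirichlet forms, *Ann. Probab.* 40 (2012), 858–889.

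[H1] K. Handa, The sector constants of continuous state branching processes with immigration, *J. Funct. Anal.* 262 (2012), 4488–4524.

[H2] K. Handa, Ergodic properties for $\alpha$-CIR models and a class of generalized Fleming–Viot processes, *Electron. J. Probab.* 19 (2014); arXiv:1307.2407.

[KKR] A. Kuznetsov, A. E. Kyprianou and V. Rivero, The theory of scale functions for spectrally negative Lévy processes, in *Lévy Matters II*, Lecture Notes in Math. 2061, Springer, 2012, 97–186.

[KRM] M. Keller-Ressel and A. Mijatović, On the limit distributions of continuous-state branching processes with immigration, *Stochastic Process. Appl.* 122 (2012), 2329–2345.

[KW] K. Kawazu and S. Watanabe, Branching processes with immigration and related limit theorems, *Theory Probab. Appl.* 16 (1971), 36–54.

[Ma] P. Mathieu, Carne–Varopoulos bounds for centered random walks, *Ann. Probab.* 34 (2006), 987–1011.

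[MR] Z.-M. Ma and M. Röckner, *Introduction to the Theory of (Non-Symmetric) Dirichlet Forms*, Springer, 1992.

[Mu] B. Muckenhoupt, Hardy's inequality with weights, *Studia Math.* 44 (1972), 31–38.

[MV] V. G. Maz'ya and I. E. Verbitsky, Form boundedness of the general second-order differential operator, *Comm. Pure Appl. Math.* 59 (2006), 1286–1329.

[MVS] P. Mironescu and J. Van Schaftingen, Lifting in compact covering spaces for fractional Sobolev mappings, *Anal. PDE* 14 (2021), 1851–1871.

[Mz] V. G. Maz'ya, *Sobolev Spaces*, 2nd ed., Springer, 2011.

[OS] H. Osada and T. Saitoh, An invariance principle for non-symmetric Markov processes and reflecting diffusions in random domains, *Probab. Theory Related Fields* 101 (1995), 45–63.

[St] W. Stannat, On the Poincaré inequality for infinitely divisible measures, *Potential Anal.* 23 (2005), 279–301.

[SW] R. L. Schilling and J. Wang, Lower bounded semi-Dirichlet forms associated with Lévy type operators, in *Festschrift Masatoshi Fukushima*, World Scientific, 2015.

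[V] S. R. S. Varadhan, Self diffusion of a tagged particle in equilibrium for asymmetric mean zero random walk with simple exclusion, *Ann. Inst. H. Poincaré Probab. Statist.* 31 (1995), 273–285.

[Y] L. C. Young, An inequality of the Hölder type, connected with Stieltjes integration, *Acta Math.* 67 (1936), 251–282.
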